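\documentclass{ws-ijmpa}

\begin{document}

\markboth{}{THE $K^+K^-$ SCATTERING LENGTH}
\catchline{}{}{}{}{}

\title{THE $K^+K^-$ SCATTERING LENGTH FROM THE $f_0(980)$ POLE\\
AND RADIATIVE $\phi$ DECAYS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle

\begin{abstract}
We determine the complex $K^+K^-$ scattering length from published data, using an
effective range expansion with separate charged and neutral kaon thresholds.
For a given isovector amplitude, the $f_0(980)$ pole confines the scattering length to a
circle, whatever the real isoscalar effective range. The absolute rates of
$\phi\to\pi^0\pi^0\gamma$ and $\phi\to\eta\pi^0\gamma$ near the kaon threshold supply the
isovector amplitude and select a point on the circle. We obtain
$a_{K^+K^-}=(-0.76\pm0.43)+i\,(1.14\pm0.21)$~fm, where the errors include estimates of the
omitted theoretical terms. The imaginary part is five standard deviations from zero.
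The implied kaonium width, $0.48\pm0.10$~keV, is two to three and a half times smaller
than recent one-loop chiral predictions.
\end{abstract}

\ccode{PACS numbers: 13.75.Lb, 13.20.Jf, 36.10.Gv}

\section{Introduction}

The $K^+K^-$ scattering length $a\equiv a_{K^+K^-}$ measures how the $f_0(980)$ and
$a_0(980)$ act on a slow kaon pair. It also fixes the lifetime of kaonium, the $K^+K^-$
atom. We use the convention $f=a/(1-ika)$, in which $\mathrm{Im}\,a\geq0$.

The COSY-11 group looked for $a$ in the final state interaction of $pp\to ppK^+K^-$.
Their study of differential distributions~\cite{silar09} was combined with the
excitation function in Ref.~\cite{silar10}, which gave
\begin{equation}
|\mathrm{Re}\,a|=0.2^{+0.8}_{-0.2}~\mathrm{fm},\qquad
\mathrm{Im}\,a=0.4^{+0.6}_{-0.4}~\mathrm{fm}.
\label{cosy}
\end{equation}
This is compatible with zero, and the method is blind to the sign of $\mathrm{Re}\,a$.
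A later analysis with an effective range term found only a very weak sensitivity to
$a$~\cite{silar13}. ALICE has since measured $K^+K^-$ correlations in Pb--Pb
collisions~\cite{alice}. It fitted the $f_0(980)$ parameters of a two-resonance model,
with the $a_0(980)$ parameters and the source radii constrained by other analyses.

Theoretical values, obtained mostly in studies of kaonium~\cite{krewald,klevansky,beygi},
disagree with each other. In our convention, unitarized leading-order chiral theory gives
$a=(-1.07+0.75i)$~fm~\cite{klevansky}. The most recent calculation~\cite{beygi} uses two
fitted one-loop amplitudes and gives $(-2.83+3.12i)$~fm and $(+1.12+3.06i)$~fm.
The predictions thus differ by a factor of four in $\mathrm{Im}\,a$ and in the sign of
$\mathrm{Re}\,a$.

Here we determine $a$ from information located within about 30~MeV of the threshold:
the $f_0(980)$ pole~\cite{pole} and the KLOE spectra of radiative $\phi$
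decays~\cite{kloe02,kloe09}. Several of our tools are known.
The mass-difference correction to $a$ is used in Refs.~\cite{klevansky,beygi}.
Relating a nearby pole to threshold parameters goes back to Weinberg~\cite{weinberg}.
The kaon loop in $\phi$ decays is due to Refs.~\cite{ai,cik}, and it was attached to
$K\bar K$ scattering amplitudes in Refs.~\cite{oller,marco}. The model independence of
its imaginary part was stressed in Ref.~\cite{ag}, and its weak dependence on the range
of forces in Ref.~\cite{kalash}. What we add is the circle of Sec.~\ref{seccircle} and
an extraction of the complex $a$, with an error budget, in which the short-range photon
coupling is left free.

\section{Study of the $K\bar K$ system near its two thresholds}

\subsection{The amplitude}

Let $m$ be the invariant mass of the pair, $m_+=493.677$~MeV and $m_0=497.611$~MeV.
Define
\begin{equation}
z=m_+^2-\frac{m^2}{4},\qquad \kappa_c=\sqrt z,\qquad \kappa_n=\sqrt{z+\Delta^2},
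\end{equation}
where $\Delta=(m_0^2-m_+^2)^{1/2}=62.45$~MeV. Above the corresponding threshold
$\kappa=-ik$. The $S$-wave amplitude is a $2\times2$ matrix in the space of
$|c\rangle=|K^+K^-\rangle$ and $|n\rangle=|K^0\bar K^0\rangle$. By unitarity,
\begin{equation}
f^{-1}=M+\kappa_c|c\rangle\langle c|+\kappa_n|n\rangle\langle n| ,
\end{equation}
where $M$ has no branch points at the kaon thresholds.

We take $M$ to be isospin symmetric, with eigenvalues $M_I$ and
$|c\rangle=(|0\rangle+|1\rangle)/\sqrt2$. The quantity $\mu_I=-\mathrm{Im}\,M_I$
describes annihilation into $\pi\pi$ for $I=0$ and into $\eta\pi^0$ for $I=1$. Put
\begin{equation}
b_I=\frac1{M_I+\kappa_n},\qquad b=\frac{b_0+b_1}2,\qquad d=\kappa_n-\kappa_c .
\end{equation}
With $B=\mathrm{diag}(b_0,b_1)$ we have $f^{-1}=B^{-1}-d\,|c\rangle\langle c|$, and hence
$f|c\rangle=B|c\rangle/(1-db)$. At $z=0$ this gives
\begin{equation}
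a=\frac{b}{1-\Delta b}\bigg|_{z=0},
\label{afromb}
\end{equation}
which is equivalent to the formula used in Refs.~\cite{klevansky,beygi}.
The identity $\mathrm{Im}\,f=f^\dagger(-\mathrm{Im}\,f^{-1})f$ shows that annihilation
with isospin $I$ contributes
\begin{equation}
w_I=\frac{\mu_I\,|b_I|^2}{2\,|1-db|^2}
\label{w}
\end{equation}
to $\mathrm{Im}\langle c|f|c\rangle$. In particular, $w_0+w_1=\mathrm{Im}\,a$ at $z=0$.

We expand
\begin{equation}
M_I=x_I-i\mu_I+\rho_I z
\label{ere}
\end{equation}
with real constants, so that the effective range is $-2\rho_I$. The first omitted term
is the energy dependence of $\mu_I$. We assign to the omitted terms a relative size
$|z|/\Lambda^2$, with $\Lambda=300$~MeV. This scale is typical of scalar and vector
exchange and of the $\eta\eta$ threshold.

\subsection{The constraint from the $f_0(980)$ pole}
\label{seccircle}

The dispersive analysis of $\pi\pi$ scattering~\cite{pole} places the second-sheet pole at
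\begin{equation}
\sqrt{s_p}=(996\pm7)-i\,(25^{+10}_{-6})~\mathrm{MeV}.
\end{equation}
That analysis is isospin symmetric, with kaon mass $\bar m=496$~MeV. The pole condition
is therefore $M_0(z_p)+\kappa_p=0$, where
\begin{eqnarray}
\kappa_p&=&(\bar m^2-s_p/4)^{1/2}=(73.3+84.9i)~\mathrm{MeV},\nonumber\\
z_p&=&m_+^2-s_p/4=(-4131+12450i)~\mathrm{MeV}^2 .
\end{eqnarray}
Its real and imaginary parts read
\begin{equation}
x_0=-\mathrm{Re}\,\kappa_p-\rho_0\,\mathrm{Re}\,z_p,\qquad
\mu_0=\mathrm{Im}\,\kappa_p+\rho_0\,\mathrm{Im}\,z_p .
\label{polecond}
\end{equation}

At the $K^+K^-$ threshold it follows that $1/b_0=\Delta-\kappa_p-\rho_0z_p$.
Multiplying by $z_p^*$ and taking the imaginary part removes $\rho_0$:
\begin{equation}
\mathrm{Im}\,(z_p^*/b_0)=\mathrm{Im}\,[z_p^*(\Delta-\kappa_p)]\equiv N .
\end{equation}
This is the circle $|b_0-C|=|C|$, with $C=-iz_p^*/(2N)=(-2.53+0.84i)$~fm.
Consequently $1-\Delta b$ lies on a circle with centre $\zeta=1-\Delta(C+b_1)/2$ and
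radius $\varrho=\Delta|C|/2$. By Eq.~(\ref{afromb}), $1+\Delta a$ is its reciprocal, so
\begin{equation}
\left|\,1+\Delta a-\frac{\zeta^*}{|\zeta|^2-\varrho^2}\right|
=\frac{\varrho}{\big||\zeta|^2-\varrho^2\big|}\,.
\label{circle}
\end{equation}
Within Eq.~(\ref{ere}) this holds for every value of $\rho_0$.
With the central pole position and the value $b_1=(-0.04+0.70i)$~fm found below,
it becomes
\begin{equation}
|a-(-0.77+0.41i)~\mathrm{fm}|=0.72~\mathrm{fm}.
\label{circlenum}
\end{equation}
On the whole of this circle $\mathrm{Re}\,a<0$ and $\mathrm{Im}\,a\leq1.13$~fm.

Causality removes part of the circle. The pole condition is quadratic in $\kappa$, with
a second root $-1/\rho_0-\kappa_p$. For negative $\rho_0$ with $\mu_0>0$ this root is a
complex pole on the physical sheet. It must lie outside the domain $|\kappa|<\Lambda$
of the expansion, which requires $\rho_0>-2.8$~GeV$^{-1}$.

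\subsection{Radiative $\phi$ decays near the threshold}

The $\phi$ is a source of slow $K^+K^-$ pairs of known strength. We first show, by the
external-capture argument of nuclear physics~\cite{christy}, that its radiative spectra
measure $w_I$ in absolute units.

Outside the range of the forces, the $K^+K^-$ component of the $\phi$ has the radial
wave function
\[
u_P=A\,e^{ipr}\Big(1+\frac{i}{pr}\Big),\qquad
\frac{2p}{m_+}|A|^2=\Gamma_{+-}\equiv\Gamma(\phi\to K^+K^-),
\]
where $p=126.9$~MeV. A scalar final state $X$ with $m\leq2m_+$ has the $K^+K^-$
component $u_S=t_Xe^{-\kappa_cr}$. The rescattering term of the radial Green function
is $-m_+\langle c|f|c\rangle e^{-\kappa_c(r+r')}$. Its imaginary part fixes the
normalization per unit mass, $\sum_X|t_X|^2=m_+(w_0+w_1)/\pi$.

The electric dipole rate is $\frac49\alpha\omega^3|\int u_S\,r\,u_P\,dr|^2$, with photon
energy $\omega=(p^2+\kappa_c^2)/m_+$. The radial integral is
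\begin{equation}
\int_0^\infty e^{-\kappa_cr}\,r\,e^{ipr}\Big(1+\frac i{pr}\Big)dr
=\frac ip\,\frac{\kappa_c-2ip}{(\kappa_c-ip)^2}\,.
\label{dipole}
\end{equation}
It converges at small $r$, and equals $-2/p^2$ at threshold.

Now consider the interior region. Time reversal allows us to choose real final states.
At small $r$ we have $ru_P\simeq iA/p$, with a constant phase up to terms of order
$(pr)^3$. The interior, including any compact quark components, therefore adds $i\ell/p$
to Eq.~(\ref{dipole}), where $\ell$ is a real length. At threshold this term is
$90^\circ$ out of phase with the exterior one, and we find
\begin{equation}
\frac{d\Gamma}{dm}\bigg|_{m=2m_+}
=\frac{8\alpha}{9\pi}\,\frac{p}{m_+}\,\Gamma_{+-}\;\mathrm{Im}\,a\;
\Big(1+\frac{p^2\ell^2}{4}\Big).
\label{threshold}
\end{equation}
For $\ell=0.75$~fm the last factor is only $1.06$. Away from threshold $\ell$ enters
linearly, so we use only the bins nearest to $2m_+$.

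For the numerical work we use the relativistic form of the same loop~\cite{ai,cik},
with the short-range term added. The differential branching ratio is
\begin{equation}
\frac{d\mathcal B_I}{dm}=K\,w_I,\qquad
K=\frac{2\alpha\,\mathcal B_{+-}\,\omega m^2}{\pi^3p^3}
\Big|J+c\,\frac{\omega}{m_+}\Big|^2,
\label{kernel}
\end{equation}
where
\begin{equation}
J=\frac12+\frac{m_+^2(\theta^2+\lambda^2)+m_\phi^2(u\theta-v\lambda)}{2(m_\phi^2-m^2)}\,.
\end{equation}
Here $\omega=(m_\phi^2-m^2)/(2m_\phi)$, $u=2\kappa_c/m$, $\theta=\pi-2\arctan u$,
$v=2p/m_\phi$ and $\lambda=\ln\frac{1+v}{1-v}-i\pi$. We take $m_\phi=1019.461$~MeV and
$\mathcal B_{+-}=\mathcal B(\phi\to K^+K^-)=0.491$~\cite{pdg}. Above threshold,
Eq.~(\ref{kernel}) describes the annihilation channels with $\kappa_c=-ik$.

At threshold $J=-0.032+0.264i$, close to the value $i\pi v/3$ that reproduces
Eq.~(\ref{threshold}). Comparison with Eq.~(\ref{dipole}) shows that a change $\ell$
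corresponds to a change $\pi m_+\ell/6$ in $c$. We assume $c=0\pm1$, which corresponds
to $|\ell|\simeq0.76$~fm.

Coulomb corrections to Eq.~(\ref{kernel}) have relative size $\pi\alpha/v=9\%$. We cover
them by a normalization factor $e^n$ with $n=0\pm0.1$. We neglect the $\phi\to\rho\pi$
mechanism, which KLOE finds to be very small in both channels~\cite{kloe02,kloe09}.

\subsection{The isovector amplitude}

The two isospin channels are coupled only through the factor $|1-db|^2$ in
Eq.~(\ref{w}). They are described simultaneously by the reference parameters
\begin{eqnarray}
&&x_0=-76.6~\mathrm{MeV},\quad \mu_0=74.9~\mathrm{MeV},\quad
\rho_0=-0.8~\mathrm{GeV}^{-1},\nonumber\\
&&x_1=-80~\mathrm{MeV},\quad \mu_1=281~\mathrm{MeV},\quad
\rho_1=9.0~\mathrm{GeV}^{-1},
\label{ref}
\end{eqnarray}
with $c=n=0$. The first line satisfies Eq.~(\ref{polecond}). Table~\ref{tabeta} compares
the second line with the five $\eta\pi^0$ bins just below threshold~\cite{kloe09}.
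In the tables $K$ is given in units of $10^{-6}$~MeV$^{-1}$fm$^{-1}$.

\begin{table}[h]
\tbl{The $\phi\to\eta\pi^0\gamma$ spectrum at the bin centres. The last two columns are
in units of $10^{-7}$~MeV$^{-1}$.\label{tabeta}}
{\begin{tabular}{cccccc}\hline
$m$ (MeV)&$K$&$\mathrm{Im}\,b_1$ (fm)&$|1-db|^2$&$Kw_1$&KLOE\\ \hline
958.35&1.944&0.496&0.895&5.38&$5.40\pm0.28$\\
964.71&1.765&0.560&0.902&5.48&$5.44\pm0.33$\\
971.06&1.588&0.622&0.921&5.36&$5.35\pm0.22$\\
977.41&1.415&0.674&0.968&4.92&$4.94\pm0.21$\\
983.76&1.257&0.701&1.090&4.04&$4.02\pm0.19$\\ \hline
\end{tabular}}
\end{table}

At threshold these parameters give $b_1=(-0.04+0.70i)$~fm. We assign errors much larger
than the table would suggest, for two reasons.

First, $\mathrm{Re}\,b_1$ is inferred from the slope of the spectrum, which also depends
on the short-range term. We allow $\pm0.4$~fm. This exceeds the radius
$1/(2\mu_1)=0.35$~fm of the Argand circle on which $b_1$ moves.

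Second, the two unfolded bins above threshold are not reproduced. The last three bins
together contain a branching ratio of $5.3\times10^{-6}$, whereas we calculate
$3.3\times10^{-6}$. A likely cause is the 4~MeV mass resolution, since $K$ falls by
40\% within 1~MeV of the threshold, but we have not established this. Taken at face
value, the excess would raise $\mathrm{Im}\,b_1$ by about $0.4$~fm. We adopt this as the
error of $\mathrm{Im}\,b_1$.

\subsection{The isoscalar amplitude and the scattering length}

For $\phi\to\pi^0\pi^0\gamma$, KLOE reports
$d\mathcal B/dm=(64.7\pm5.3)\times10^{-8}$ and $(22.0\pm2.5)\times10^{-8}$~MeV$^{-1}$
in the 20~MeV bins centred at 970 and 990~MeV~\cite{kloe02}. Multiplying by the bin
width and by the isospin factor 3 gives
\begin{equation}
\mathcal B^{\rm exp}_{970}=(38.8\pm3.2)\times10^{-6},\qquad
\mathcal B^{\rm exp}_{990}=(13.2\pm1.5)\times10^{-6}.
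\label{bins}
\end{equation}

Table~\ref{tabpi} evaluates $\int Kw_0\,dm$ for the parameters (\ref{ref}). We use
Simpson's rule in variables in which the $K^+K^-$ cusp is smooth. These are $m$ on
960--980~MeV, $\arccos(m/2m_+)$ from 980~MeV to threshold, and the kaon velocity, with
step $0.04$, above threshold. The result is $\mathcal B_{970}=40.0\times10^{-6}$ and
$\mathcal B_{990}=13.2\times10^{-6}$. Thus, with the pole fixed, the one remaining
parameter $\rho_0$ reproduces both rates. A second solution for $\mathcal B_{990}$, near
$\rho_0=-4$~GeV$^{-1}$, violates the causality condition of Sec.~\ref{seccircle}.

\begin{table}[h]
\tbl{Evaluation of the $\pi\pi$ rates, with $b_I$ and $w_0$ in fm. Each rate is
$\sum Ww_0$, where the weights $W$ include $K$ and are in units of
$10^{-6}$~fm$^{-1}$.\label{tabpi}}
{\begin{tabular}{rccccccc}\hline
$m$ (MeV)&$K$&$b_0$&$b_1$&$|1-db|^2$&$w_0$&$W_{970}$&$W_{990}$\\ \hline
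960.00&1.897&$1.15+1.96i$&$0.31+0.51i$&0.896&1.094&6.32&\\
970.00&1.617&$0.86+2.31i$&$0.23+0.61i$&0.916&1.263&21.57&\\
980.00&1.347&$0.25+2.61i$&$0.10+0.69i$&1.003&1.301&4.49&3.30\\
985.51&1.224&$-0.28+2.60i$&$-0.01+0.70i$&1.165&1.118&&6.01\\
987.35&1.249&$-0.48+2.54i$&$-0.04+0.70i$&1.437&0.885&&0\\
988.14&0.754&$-0.57+2.50i$&$-0.06+0.70i$&1.777&0.705&&1.59\\
990.53&0.413&$-0.84+2.33i$&$-0.11+0.68i$&2.089&0.558&&0.88\\
994.54&0.192&$-1.26+1.70i$&$-0.21+0.63i$&2.034&0.419&&1.24\\
1000.24&0.067&$-0.68+1.19i$&$-0.21+0.51i$&1.279&0.279&&0.15\\ \hline
\end{tabular}}
\end{table}

The threshold row of the table and Eq.~(\ref{afromb}) give $a=(-0.78+1.13i)$~fm.
This is the top of the circle (\ref{circlenum}), where $\mathrm{Im}\,a$ is stationary
with respect to the effective range.

To find the errors we release the pole position, $c$ and $n$, and form the statistic
\begin{eqnarray}
\chi^2&=&\sum_{j=970,\,990}
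\frac{[\ln(\mathcal B_j^{\rm exp}/\mathcal B_j)-n]^2}{\sigma_j^2}
+\Big(\frac{\mathrm{Re}\sqrt{s_p}-996}{8.9}\Big)^2\nonumber\\
&&+\Big(\frac{\mathrm{Im}\sqrt{s_p}+25}{11.4}\Big)^2+c^2+\Big(\frac n{0.1}\Big)^2,
\label{chi2}
\end{eqnarray}
with $\sqrt{s_p}$ in MeV. It is a function of $x_0,\mu_0,\rho_0,c$ and $n$.

The denominators contain the truncation errors of Eq.~(\ref{ere}), added in quadrature.
For the two bins these are 9.4\% and 2\%, which gives $\sigma_{970}=0.125$ and
$\sigma_{990}=0.116$. At the pole the truncation error is
$\mu_0|z_p|/\Lambda^2=11$~MeV in $M_0$, or $5.5$~MeV in $\sqrt{s_p}$. For the half-width
we have used the larger of the two published errors.

The reference point has $\chi^2=0.06$, so we linearize about it. With
$h=d/[2(1-db)]$, differentiation of Eqs.~(\ref{afromb}), (\ref{w}), (\ref{kernel}) and
of the pole condition gives
\begin{eqnarray}
\delta\ln w_0&=&\delta\mu_0/\mu_0-2\,\mathrm{Re}\,[b_0(1+hb_0)\,\delta M_0]
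+2\,\mathrm{Re}\,(h\,\delta b_1),\nonumber\\
\delta\ln K&=&2c\,\omega\,\mathrm{Re}\,J/(m_+|J|^2),\nonumber\\
\delta\sqrt{s_p}&=&\frac{2\,\delta M_0(z_p)}{\sqrt{s_p}\,[\rho_0+1/(2\kappa_p)]},\nonumber\\
\delta a&=&\mbox{$\frac12$}(1+\Delta a)^2\,(\delta b_1-b_0^2\,\delta M_0)\big|_{z=0}\,.
\end{eqnarray}
Averaging the first two lines with the weights $Ww_0$ yields Table~\ref{tabder}.

\begin{table}[h]
\tbl{Linear response to the change shown at the top of each column.\label{tabder}}
{\begin{tabular}{lrrrrrr}\hline
&$x_0$&$\mu_0$&$\rho_0$&$c$&$\mathrm{Re}\,b_1$&$\mathrm{Im}\,b_1$\\
&10 MeV&10 MeV&1 GeV$^{-1}$&1&1 fm&1 fm\\ \hline
$\ln\mathcal B_{990}$&0.064&$-0.098$&0.004&0.146&0.156&$-0.066$\\
$\ln\mathcal B_{970}$&$-0.056$&$-0.114$&$-0.058$&0.564&0.102&$-0.016$\\
$\mathrm{Re}\sqrt{s_p}$ (MeV)&2.57&4.34&$-6.46$&0&0&0\\
$\mathrm{Im}\sqrt{s_p}$ (MeV)&4.34&$-2.57$&1.40&0&0&0\\
$\mathrm{Re}\,a$ (fm)&0.036&0.113&0&0&0.220&$-0.269$\\
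$\mathrm{Im}\,a$ (fm)&0.113&$-0.036$&0&0&0.269&0.220\\ \hline
\end{tabular}}
\end{table}

Eliminating $n$, $c$ and $\rho_0$ from the normal equations leaves
\begin{equation}
\Delta\chi^2=0.544\,\xi_1^2-0.502\,\xi_1\xi_2+0.232\,\xi_2^2 ,
\end{equation}
where $\xi_1$ and $\xi_2$ are the displacements of $x_0$ and $\mu_0$ from the minimum, in
units of 10~MeV. The resulting errors are $0.38$~fm in $\mathrm{Re}\,a$ and $0.16$~fm in
$\mathrm{Im}\,a$. The minimum lies $0.01$~fm from the reference point in each component.

Table~\ref{taberr} splits these errors by source and adds two more. One is the error of
$b_1$, including its effect on the isoscalar fit. The other is an allowance of 5~MeV in
$1/a$ for isospin breaking in $M$ and for the Coulomb logarithm, whose coefficient is
$\alpha m_+=3.6$~MeV.

\begin{table}[h]
\tbl{Shift of $a$, in fm, when each input is raised by its error.\label{taberr}}
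{\begin{tabular}{lrr}\hline
Input&$\mathrm{Re}\,a$&$\mathrm{Im}\,a$\\ \hline
$\mathcal B_{990}$&$-0.06$&$0.09$\\
$\mathcal B_{970}$&$-0.06$&$-0.04$\\
$\mathrm{Re}\sqrt{s_p}$&$0.05$&$0.04$\\
$\mathrm{Im}\sqrt{s_p}$&$0.08$&$0.09$\\
Short-range coupling $c$&$0.35$&$0.07$\\
Normalization $n$&$0.10$&$-0.04$\\
$\mathrm{Re}\,b_1$&$0.14$&$0.07$\\
$\mathrm{Im}\,b_1$&$-0.13$&$0.11$\\
Isospin breaking in $M$&$\pm0.05$&$\pm0.05$\\ \hline
Sum in quadrature&$0.43$&$0.21$\\ \hline
\end{tabular}}
\end{table}

The result is
\begin{equation}
\mathrm{Re}\,a_{K^+K^-}=-0.76\pm0.43~\mathrm{fm},\qquad
\mathrm{Im}\,a_{K^+K^-}=1.14\pm0.21~\mathrm{fm},
\label{result}
\end{equation}
with a correlation coefficient of about $0.24$.

We have made two checks. First, we displaced the five parameters by one standard
deviation along the direction that changes $\mathrm{Re}\,a$ most, and evaluated the
formulae without linearizing. The two ends give $a=(-0.46+1.10i)$~fm and
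$(-1.17+0.90i)$~fm, with $\chi^2$ near 1 and 2. The linear errors are therefore adequate.

Second, we examined the next $\pi^0\pi^0$ bin, at 950~MeV, where the truncation error is
already 20\%. The reference parameters give $67\times10^{-8}$~MeV$^{-1}$, against the
measured $(47.2\pm4.3)\times10^{-8}$~MeV$^{-1}$. With the truncation error included,
this is a deviation of $1.6$ standard deviations. Adding the bin to Eq.~(\ref{chi2})
moves $a$ by less than $0.05$~fm and leaves its errors practically unchanged.

\subsection{Comparison with earlier results and the kaonium width}

Equation~(\ref{result}) is compatible with Eq.~(\ref{cosy}). The one-standard-deviation
interval for $\mathrm{Re}\,a$ shrinks from 2.0 to 0.86~fm in length, and that for
$\mathrm{Im}\,a$ from 1.0 to 0.42~fm. The leading-order chiral value~\cite{klevansky}
lies within two standard deviations in each component. The two one-loop
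values~\cite{beygi} have an imaginary part $2.7$ times ours, and lie far outside both
our errors and the circle (\ref{circlenum}).

For kaonium we use the expansion given in Eq.~(18) of Ref.~\cite{beygi}, so that the
comparison is made with the same atomic input. With $\bar a=-m_+a$, the complex shift of
the ground state is
\begin{equation}
\delta E_{1s}-\frac i2\,\Gamma_{1s}=(95.92\,\bar a-3.188\,\bar a^2)~\mathrm{eV}.
\end{equation}
Inserting $\bar a=1.90-2.85i$ and propagating the errors, we obtain
\begin{equation}
\delta E_{1s}=0.20\pm0.09~\mathrm{keV},\qquad \Gamma_{1s}=0.48\pm0.10~\mathrm{keV}.
\end{equation}
The lifetime is $(1.4\pm0.3)\times10^{-18}$~s. The one-loop amplitudes give widths of
$0.92$ and $1.67$~keV, the latter with a 68\% interval of $1.32$--$1.74$~keV~\cite{beygi}.
The leading-order width is $0.30$~keV~\cite{klevansky,beygi}.

\section{Conclusions}

The $f_0(980)$ pole and the absolute rates of radiative $\phi$ decays near the kaon
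threshold together determine the $K^+K^-$ scattering length, with the result
$(-0.76\pm0.43)+i\,(1.14\pm0.21)$~fm. In contrast to the estimates from
$pp\to ppK^+K^-$, it is clearly different from zero. It also narrows the factor of four
between current predictions of $\mathrm{Im}\,a$ to an uncertainty of about 20\%, and it
disagrees with the one-loop chiral values.

The errors combine experimental uncertainties with power-counting estimates, and are not
strict bounds. A negative real part is preferred by $1.8$ standard deviations, so its
sign is indicated but not established. The error of the real part comes mainly from the
short-range photon coupling. By Eq.~(\ref{threshold}) this coupling enters only
quadratically at $m=2m_+$, so finely binned spectra around that point would reduce it.

\end{document}
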